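\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dens}{\overline{d}}
\newcommand{\eproof}{\hspace*{\fill}$\Box$}

\title{Lookup Tables and Robust Aperiodic Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}
\maketitle

\begin{abstract}
Durand, Romashchenko and Shen proved that some tile set admits
tilings of the plane, yet keeps every tiling far from all periodic
patterns even when a small random fraction of the cells is left
untiled.

\smallskip

We give a short self-contained proof. The tile set simulates itself
by means of a fixed circuit that can look up its own drawing in a
table, so no Turing machine is needed.

\smallskip

Holes are never repaired. One local decoding step makes them much
rarer and preserves a label written on the tiles. After enough steps,
any proposed period is refuted by looking at eight cells.
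\end{abstract}

\section{Introduction}

A \emph{tile} is a unit square with a color on each side, and a
\emph{tile set} is a set $\tau\subset C^4$, where $C$ is a finite set
of colors. Let $H\subset\Z^2$ be a set of \emph{holes}. A
\emph{$(\tau,H)$-tiling} is a mapping $U\colon\Z^2\setminus H\to\tau$
in which adjacent tiles \emph{match}, that is, give the same color to
their common side. When there are no holes we speak of a
\emph{$\tau$-tiling}. A mapping $P$ on $\Z^2$ is \emph{periodic} if,
for some $T\ne0$, we have $P(x+T)=P(x)$ for all $x$.

We write $e_1,e_2$ for the unit vectors, $|x|$ for the maximum norm,
and $B_r$ for $\{x\in\Z^2:|x|\le r\}$. The \emph{upper density}
$\dens(X)=\limsup_r|X\cap B_r|/|B_r|$ of a set $X\subset\Z^2$ is
monotone, finitely subadditive and translation invariant. The
\emph{Besicovitch distance} from a $(\tau,H)$-tiling $U$ to a mapping
$P\colon\Z^2\to\tau$ is the upper density of
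$\{x\notin H:U(x)\ne P(x)\}$. Thus holes are not counted as
differences.

Berger~\cite{berger} found a tile set that has tilings but no periodic
ones. Durand, Romashchenko and Shen~\cite[Theorem~6]{drs08} showed
that this phenomenon can survive noise.

\begin{theorem}\label{main}
There is a tile set $\tau$ such that \textup{(1)}~$\tau$-tilings
exist, and \textup{(2)}~the following holds for all sufficiently small
$\varepsilon>0$. If every cell is put into $H$ independently with
probability $\varepsilon$, then almost surely every $(\tau,H)$-tiling
is at Besicovitch distance at least $1/10$ from every periodic mapping
$\Z^2\to\tau$.
\end{theorem}

Their proof (see also the journal version~\cite{drs12} and the
survey~\cite{torma}) builds on the work of G\'acs~\cite{gacs}. It
obtains a self-similar tile set from a universal Turing machine and
Kleene's recursion argument, and adds a Thue--Morse substitution. It
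then shows that holes of every size can be patched, splits a random
set into islands of different ranks, and estimates the total area of
the patches. We know of no other proof. Ollinger~\cite{ollinger} and
Fernique and Ollinger~\cite{fo} construct self-similar tile sets
without Turing machines, but do not treat errors. Gayral and
Sablik~\cite{gs} prove that a variant of Robinson's tile set is stable
under random noise. Its tilings, however, are Besicovitch limits of
periodic patterns, so this does not give Theorem~\ref{main}.

From~\cite{drs08} we keep the plan of self-simulation, with coordinates
modulo $N$ and wires, and the idea that a tile should remember its
whole neighborhood. The rest is replaced by three simpler arguments.

\textbullet\ Wires carry residues modulo $N$ instead of bits, and one
gate evaluates an unspecified table $t$. The tile set is then described
by a single formula whose text depends on neither $N$ nor $t$. We draw
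a circuit for this formula and let $t$ be the drawing. There is no
program and no running time to estimate.

\textbullet\ We decode the tiling instead of patching it, so only holes
of size $6\times6$ have to be understood. Decoding is done at every
cell, without choosing a grid. Hence the holes of the next level depend
on $H$ alone, and the probability estimate is one inequality,
$\varepsilon_{k+1}\le K\varepsilon_k^2$. Majority voting and this
squaring of the error rate are standard in fault-tolerant
computation~\cite{neumann,aliferis}.

\textbullet\ Decoding preserves a label attached to each cell. So
aperiodicity has to be checked on one level only, where it is a
statement about eight cells. This replaces the Thue--Morse estimates.

The proof uses no outside result except compactness and the strong law
of large numbers. The argument of~\cite{drs08} also produces a
hole-free tiling close to the given one. That is not part of
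Theorem~\ref{main}, and we neither need nor prove it.

Section~\ref{letters} defines the tiles, and Section~\ref{loop} chooses
$N$ and $t$ so that they simulate themselves. The eight-cell argument
is in Section~\ref{local} and the decoding step in
Section~\ref{decoding}. Section~\ref{holes} proves the theorem, except
for the probability estimate, which is left to Section~\ref{random}.
In Section~\ref{constants} we replace $1/10$ by any constant below~$1$.

\section{Letters and tiles}\label{letters}

The construction has two parameters, a large integer $N$ and a
\emph{table} $t\colon\Z_N^2\to\Z_N$, where $\Z_N$ is the ring of
residues modulo $N$. We first describe rules for filling cells with
letters. Tiles will be small patterns that obey these rules.

A \emph{letter} consists of seven residues: two \emph{coordinates}
$p=(p_1,p_2)$, an \emph{offset} $c$, and four \emph{signals}, one on
each side of the cell. Its \emph{label} is the residue
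$$\ell=c+p_1p_2.$$
A \emph{gate} is a list of at most two conditions of the forms
\begin{gather*}
u=0,\qquad u=1,\qquad u=v,\qquad u=v+w,\qquad u=vw,\\
u=[v=w],\qquad u=t(v,w).
\end{gather*}
Here each of $u,v,w$ names one of the four signals, and $[v=w]$ is $1$
if $v=w$ and $0$ otherwise. For instance, ``left $=$ right, bottom $=$
top'' is a crossing of two wires. Number the gates $0,\ldots,g-1$ once
and for all, with $0$ for the empty list. The number $g$ is an absolute
constant, and we assume $N\ge\max(g,10)$.

A pattern of letters is \emph{correct} if the following rules hold for
all its cells $x$ and all its pairs of adjacent cells $x$ and
$x'=x+e_s$, $s\in\{1,2\}$.
\begin{enumerate}
\item[(R1)] $p(x')=p(x)+e_s$.
\item[(R2)] The cells $x$ and $x'$ have the same signal $\sigma$ on
their common side.
\item[(R3)] For each $k<g$: if $t(p(x))=k$, the signals of $x$ satisfy
gate number $k$.
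\item[(R4)] If $p_s(x')\ne0$, then $c(x')=c(x)$. If $p(x')=(0,0)$, then
$c(x')=c(x)+\sigma$.
\end{enumerate}
So a correct pattern falls into $N\times N$ blocks, each containing the
circuit drawn in the table $t$. The offset is constant on a block, and
its jump from one block to the next is the first signal on their common
border. (Signals on a border are counted from the bottom or from the
left.)

The tiles of $\tau$ are the correct patterns on the $9\times9$ square
$B_4$. The right color of a tile is the pattern without its leftmost
column, the left color is the pattern without its rightmost column, and
the top and bottom colors are defined in the same way. Thus neighboring
tiles match exactly when their patterns agree on the overlap, and a
tile is determined by its colors. The label $\ell(A)$ of a tile $A$ is
the label of its central letter.

A color has $72$ cells, two of which are in the middle. We write it as
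a string of $m=1+7\cdot72$ residues: first the label of the right (or
upper) middle cell minus the label of the other middle cell, then the
$72$ letters. Two facts follow at once.
\begin{enumerate}
\item[(F1)] If $A'$ matches $A$ as its right or upper neighbor, their
common color begins with $\ell(A')-\ell(A)$.
\item[(F2)] Adding a constant $\gamma$ to all offsets in a tile $A$
gives a tile $A+\gamma$ with label $\ell(A)+\gamma$. If $A$ and $A'$
match, so do $A+\gamma$ and $A'+\gamma$.
\end{enumerate}

\section{Closing the loop}\label{loop}

A \emph{macro-tile} is a correct pattern on $\{0,\ldots,N-1\}^2$ with
$p(x)=x$. Its \emph{macro-colors} are the four strings formed by the
first $m$ signals on each of its sides. We want the macro-colors to be
the colors of a tile.

\begin{lemma}\label{self}
For every sufficiently large $N$ there is a table $t$ such that:

\textup{(a)}~the macro-colors of every macro-tile form a tile of
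$\tau$;

\textup{(b)}~every tile of $\tau$ arises in this way from a macro-tile
whose other boundary signals are $0$ and whose offset has any
prescribed value;

\textup{(c)}~$\tau$ is nonempty.
\end{lemma}

\textbf{Proof}. Consider the statement ``these $4m$ residues are the
four colors of a tile''. It says that the four strings describe parts
of the same $9\times9$ pattern, that their first entries are the
required differences of labels, and that this pattern obeys (R1)--(R4).
This is a Boolean combination $\Phi$ of equalities between expressions
built from the $4m$ variables and the symbols $0$, $1$, $+$, $\cdot$,
$t$. (The numbers $k<g$ in (R3) are written as sums of ones.)
\emph{The text of $\Phi$ depends neither on $N$ nor on the values of
$t$.}

Represent truth values by $0$ and $1$, conjunction by multiplication,
and the negation of $v$ by $[v=0]$. Then $\Phi$ becomes a fixed circuit
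with $4m$ inputs and the operations $0$, $1$, $+$, $\cdot$,
$[\,\cdot=\cdot\,]$ and $t$.

Draw this circuit on an $N\times N$ grid, with the inputs on the first
$m$ unit edges of each side. Each cell is empty, or holds one
operation, or holds a piece of wire (straight, bent, forked or
crossing). The output wire ends in a cell that requires its value to
be~$1$. All these cells are gates in our sense. Since the circuit is
fixed and wires may cross, such a drawing exists for every large $N$:
place the operations far apart on the diagonal, and route each wire
along rows and columns reserved for it. For large $N$ we can also leave
a $9\times9$ square empty.

Up to this point $t$ was only a symbol. Now \emph{define $t(i,j)$ to be
the number of the gate drawn in the cell $(i,j)$}.

By (R2) and (R3), the signals in a macro-tile form a computation of our
circuit, with this table $t$, whose output is $1$. So its macro-colors
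satisfy $\Phi$, which is~(a). For (b), run the circuit on the colors of
the given tile, put $0$ on the edges it does not use, and give all
cells the prescribed offset. For (c), take the empty $9\times9$ square,
with its coordinates and with all signals and offsets equal to $0$.
\eproof

\medskip

From now on $N$ and $t$ are fixed as in Lemma~\ref{self}.

\begin{lemma}\label{exist}
There exists a $\tau$-tiling of the plane.
\end{lemma}

\textbf{Proof}. Take a $\tau$-tiling of an $n\times n$ square. Replace
each tile $A$ by a macro-tile from Lemma~\ref{self}(b) with offset
$\ell(A)$. Across the borders of these macro-tiles, (R1) is clear, (R2)
holds because the tiles match, and (R4) holds by~(F1). So we get a
correct pattern of side $nN$. Its $9\times9$ subpatterns tile a square
of side $nN-8>n$. Starting from a single tile, we can therefore tile
arbitrarily large squares, and compactness gives a tiling of the plane.
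\eproof

\section{A local version of aperiodicity}\label{local}

The term $p_1p_2$ in the label lets us recover the coordinates from
differences of labels. So the labels cannot repeat under a shift that
changes the coordinates.

\begin{lemma}\label{eight}
For every $T\in\Z^2\setminus N\Z^2$ there is $s\in\{1,2\}$ with the
following property. In every $\tau$-tiling $U$ of $B_{|T|+3}$, at least
one of the four cells $x=ae_s$, $0\le a\le3$, satisfies
$\ell(U(x+T))\ne\ell(U(x))$.
\end{lemma}

\textbf{Proof}. Suppose that $T_2\not\equiv0\pmod N$ and take $s=1$;
the other case is symmetric. The central letters of the tiles form a
correct pattern. In it, by (R1) and (R4),
$$\ell(x+e_1)-\ell(x)=p_2(x)\qquad\text{whenever }p_1(x)\ne-1.$$
Among the three cells $x=0,e_1,2e_1$, at most one has $p_1(x)=-1$ and
at most one has $p_1(x+T)=-1$. For a remaining cell $x$ we get
$$\ell(x+T+e_1)-\ell(x+T)=p_2(x)+T_2\ne p_2(x)=\ell(x+e_1)-\ell(x).$$
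So the shift by $T$ changes the label at $x$ or at $x+e_1$. \eproof

\section{Decoding around holes}\label{decoding}

A tile knows the letters around it, so a small isolated hole hides no
information. We can still read the macro-tile that contains a cell $y$,
and write the tile it represents into the cell $y$ itself. The new
tiles will match at distance $N$ instead of distance $1$.

Accordingly, a \emph{$(\tau,H)$-tiling with step $n$} is a mapping
$U\colon\Z^2\setminus H\to\tau$ such that $U(x+ne_1)$ matches $U(x)$ as
a right neighbor, and $U(x+ne_2)$ matches $U(x)$ as an upper neighbor,
whenever both tiles are defined. This is just a family of unrelated
tilings with holes, one on each coset of $n\Z^2$.

Reading may fail near two holes that are not close to each other. Let
$H_0=H$, and let $H_{k+1}$ be the set of all $y$ such that
$$y+N^ku\in H_k\ \text{ and }\ y+N^kv\in H_k
\quad\text{for some }u,v\in B_{2N}\text{ with }|u-v|\ge6.$$
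These sets depend only on $H$, not on any tiling.

\begin{lemma}\label{decode}
For every $(\tau,H_k)$-tiling $U$ with step $N^k$ there is a
$(\tau,H_{k+1})$-tiling $U'$ with step $N^{k+1}$ such that
$\ell(U'(y))=\ell(U(y))$ whenever $y\notin H_{k+1}$ and $y+N^kB_4$ is
disjoint from $H_k$.
\end{lemma}

\textbf{Proof}. The cosets of $N^k\Z^2$ can be treated separately, so
after rescaling we may assume $k=0$.

\emph{Voting.} Each tile $U(z)$ proposes a letter for every cell of
$z+B_4$. Let $V(x)$ be the letter proposed most often for $x$, with
ties broken arbitrarily. Adjacent tiles that both vote on $x$ propose
the same letter. In particular, if $y+B_4$ has no holes, then $V(y)$ is
the central letter of $U(y)$.

We claim that $V$ is correct on $y+B_N$ for every $y\notin H_1$.
Indeed, the holes in $y+B_{2N}$ then lie in some $6\times6$ square $S$.
For $x\in y+B_N$, the set $(x+B_4)\setminus S$ has no holes. It is a
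union of full rows and full columns of $x+B_4$, with at least one of
each, so it is connected, and all its tiles propose the same letter for
$x$. They cast at least $81-36=45$ of at most $81$ votes, so this
letter is $V(x)$. Now let $x,x'\in y+B_N$ be adjacent. The squares
$x+B_4$ and $x'+B_4$ share $72$ cells, hence share a cell $z\notin S$.
Both $V(x)$ and $V(x')$ are read from the correct pattern $U(z)$, so
they obey the rules. This proves the claim.

\emph{Reading.} Let $y\notin H_1$. By the claim and (R1), the cell $y$
lies in a unique macro-tile of $V$, which is contained in $y+B_{N-1}$.
By Lemma~\ref{self}(a), its macro-colors form a tile $W(y)\in\tau$.

Suppose that $y'=y+Ne_s$ is also outside $H_1$. Since $V$ is correct on
$y+B_N$, the cells $y$ and $y'$ have equal coordinates, so their
macro-tiles are adjacent. The cells on both sides of the common border
lie in $y+B_N$, so the rules hold across it. By (R2), the tiles $W(y)$
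and $W(y')$ match. By (F1), (R4) and the equality of coordinates,
\begin{equation}\label{jump}
\ell(W(y'))-\ell(W(y))=c(V(y'))-c(V(y))=\ell(V(y'))-\ell(V(y)).
\end{equation}

\emph{Restoring the labels.} For $y\notin H_1$ put
$$\gamma(y)=\ell(V(y))-\ell(W(y)),\qquad U'(y)=W(y)+\gamma(y).$$
By (\ref{jump}) we have $\gamma(y')=\gamma(y)$ for $y,y'$ as above, so
$U'(y)$ and $U'(y')$ match by~(F2). Finally,
$\ell(U'(y))=\ell(V(y))$, and this equals $\ell(U(y))$ when $y+B_4$ has
no holes. \eproof

\section{Tilings with random holes}\label{holes}

Call a set $H$ \emph{sparse} if $\sum_{k\ge0}\dens(H_k)\le10^{-4}$. We
show in Section~\ref{random} that for small $\varepsilon$ the random
set $H$ is almost surely sparse. The rest of the argument involves no
probability.

\medskip

\textbf{Proof} of Theorem~\ref{main}. Part~(1) is Lemma~\ref{exist}.
For part~(2), let $H$ be sparse, let $U$ be a $(\tau,H)$-tiling, and
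let $P\colon\Z^2\to\tau$ be periodic. We must show that the set
$$D=\{x\notin H:U(x)\ne P(x)\}$$
has upper density at least $1/10$.

Start with $U_0=U$ and apply Lemma~\ref{decode} repeatedly. This gives
a $(\tau,H_k)$-tiling $U_k$ with step $N^k$ for every $k$. It has the
same labels as $U$ outside the set
$$Z_k=\bigcup_{j\le k}\,(H_j+N^jB_4).$$
Since $|B_4|=81$, we have $\dens(Z_k)\le81\cdot10^{-4}<1/40$. Also,
\begin{equation}\label{agree}
\ell(U_k(x))=\ell(P(x))\qquad\text{for all }x\notin D\cup Z_k.
\end{equation}

Divide a nonzero period of $P$ by the largest possible power of $N$. We
get a vector $T\notin N\Z^2$ such that $N^kT$ is a period of $P$ for
all large $k$. Consider such a $k$. Let $M=|T|+3$, and take $s$ from
Lemma~\ref{eight}.

If $y\notin H_k+N^kB_M$, then $u\mapsto U_k(y+N^ku)$ is a $\tau$-tiling
of $B_M$. By Lemma~\ref{eight}, among the eight cells
$$y+N^k(ae_s+bT),\qquad 0\le a\le3,\quad 0\le b\le1,$$
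there are two that differ by $N^kT$ and have different labels in $U_k$.
They have equal labels in $P$, so by (\ref{agree}) one of them lies in
$D\cup Z_k$.

Thus the plane is covered by eight translates of $D\cup Z_k$ and
$(2M+1)^2$ translates of $H_k$. Therefore
$$1\le8\left(\dens(D)+\tfrac1{40}\right)+(2M+1)^2\,\dens(H_k).$$
As $k\to\infty$ the last term tends to $0$, and we obtain
$\dens(D)\ge\frac18-\frac1{40}=\frac1{10}$. \eproof

\section{Random sets are sparse}\label{random}

\begin{lemma}\label{sparse}
Let $K=(4N+1)^4$ and $\varepsilon\le1/(2K)$. If every cell is put into
$H$ independently with probability $\varepsilon$, then almost surely
$\sum_k\dens(H_k)\le2\varepsilon$. In particular, $H$ is almost surely
sparse.
\end{lemma}

\textbf{Proof}. The probability $\varepsilon_k$ of the event $y\in H_k$
does not depend on $y$. This event is determined by the part of $H$
within distance $2(N+\cdots+N^k)<3N^k$ from $y$. So such events are
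independent for cells at mutual distance at least $6N^k$. The
definition of $H_{k+1}$ involves at most $K$ pairs $u,v$, and for each
pair it asks for two independent events. Hence
$$\varepsilon_{k+1}\le K\varepsilon_k^2,$$
and induction gives $\varepsilon_k\le2^{-k}\varepsilon$.

Apply the strong law of large numbers on each of the finitely many
cosets of $6N^k\Z^2$. It shows that almost surely
$\dens(H_k)=\varepsilon_k$ for all $k$. So
$\sum_k\dens(H_k)\le2\varepsilon\le1/K<10^{-4}$. \eproof

\medskip

This completes the proof of Theorem~\ref{main}.

\section{Other constants}\label{constants}

It is remarked in~\cite{drs08} that zoom factors growing with the level
allow one to replace $1/10$ by any number below $1$. In our
construction it is enough to take a large prime $N$ and look at more
cells.

\begin{theorem}
Theorem~\ref{main} remains true with any constant less than $1$ in
place of $1/10$.
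\end{theorem}

\textbf{Proof}. Let $N$ be prime and $q=\lfloor\sqrt N\rfloor$. Keep
the notation of Section~\ref{holes}, now with $M=N+q|T|$, and assume by
symmetry that $T_2\not\equiv0\pmod N$. For $y\notin H_k+N^kB_M$
consider the $qN$ cells
$$y+N^k(ae_1+bT),\qquad 0\le a<N,\quad 0\le b<q,$$
arranged in $q$ rows indexed by $b$.

Along a row, the offset of the central letter of $U_k$ changes at most
once. So on each of at most two intervals the label is an affine
function of $a$ modulo $N$. Its slope is $p_2+bT_2$, where $p_2$ is the
second coordinate at $y$. Different rows have different slopes, so two
rows have equal labels for at most three values of~$a$.

The labels of $P$ at these cells do not depend on $b$. Let $n_a$ be the
number of rows in which $U_k$ and $P$ have the same label at position
$a$. Then
$$\sum_a n_a\le\sum_a\left(1+\binom{n_a}{2}\right)
\le N+3\binom q2<3N.$$
By (\ref{agree}), at least $(q-3)N$ of the $qN$ cells lie in
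$D\cup Z_k$. Average over $y$ and let $k\to\infty$. By
Lemma~\ref{sparse} we have $\dens(Z_k)\le162\varepsilon$, so
$\dens(D)\ge1-3/q-162\varepsilon$. This is as close to $1$ as we wish
when $N$ is large and $\varepsilon\le1/(2K)$. \eproof

\end{document}
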